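\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Discontinuity for Bers slices of correspondences]{Kerckhoff--Thurston discontinuity for Bers slices of algebraic correspondences}
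\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mating a fixed polynomial with all Fuchsian groups of a given punctured sphere embeds Teichm\"uller space as a pre-compact family of algebraic correspondences, called a Bers slice. Luo, Mj and Mukherjee proved that for four punctures the closure of the slice does not depend on the polynomial, and asked what happens in general. We show that for five or more punctures the natural homeomorphism between two slices has no continuous extension to the boundary, for all pairs of polynomials outside a proper analytic subset. The obstruction is a holomorphic invariant of pinched matings, read off from a Fatou coordinate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Teichm\"uller space has one Bers embedding for each choice of base point, and each embedding yields a compactification \cite{Ber70}. Kerckhoff and Thurston discovered that these compactifications can differ: the natural map between two Bers slices need not extend continuously to their closures \cite{KT90}.

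Bers slices also occur among algebraic correspondences. Fix $d\geq3$ and put $m=2d-1$. Let $\cH$ be the principal hyperbolic component of monic centered polynomials of degree $m$. Mj and Mukherjee \cite{MM25} mated each $P\in\cH$ with each Fuchsian group $\Gamma\in\mathrm{Teich}(S_{0,d+1})$ as a correspondence on the Riemann sphere. Varying $\Gamma$ gives the \emph{Bers slice} $\fB(P)$. Keeping the group and changing the polynomial gives a natural map
$$\Phi_{P,Q}:\fB(P)\longrightarrow\fB(Q).$$

Luo, Mj and Mukherjee proved that $\fB(P)$ is pre-compact, that $\Phi_{P,Q}$ is a homeomorphism, and that for $d=3$ it extends to a homeomorphism of the closures \cite[Theorems A, B, C]{LMM25}. The first of their open questions asks whether $\Phi_{P,Q}$ extends continuously in general \cite[\S1.3]{LMM25}. They conjectured that it does not.

\subsection{Dependence of the Bers boundary on the polynomial}
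We confirm this conjecture for every $d\geq4$.

\begin{thmx}\label{main}
Let $d\geq4$. There is a non-constant holomorphic function $k:\cH\to\C$ with the following property. If $k(P)\neq k(Q)$, then there is a point of $\partial\fB(P)$ at which $\Phi_{P,Q}$ has infinitely many limit values.
\end{thmx}

Thus, for every $P$, the polynomials $Q$ for which $\Phi_{P,Q}$ extends continuously lie in a proper analytic subset of $\cH$. By the theorem for $d=3$ quoted above, the hypothesis $d\geq4$ is sharp.

\subsection{Intuitive proof of the main theorem}
We pinch a curve that surrounds two punctures. The resulting mating has a parabolic point, at which a thrice punctured sphere $Y_1$ meets a $d$ times punctured sphere $Y_2$. A Fatou coordinate gives a local coordinate at the node of $Y_1$. Its first non-trivial coefficient is an invariant $\kappa$, and $k(P)$ is the value of $\kappa$ when the polynomial is $P$.

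Perturbing the parabolic point gives sequences in $\fB(P)$ that have a common limit, but whose surfaces approach the different plumbings of $Y_1$ and $Y_2$ in Fatou coordinates. If their images in $\fB(Q)$ also have a common limit, then the plumbing families for $P$ and $Q$ agree. To first order this says that $k(P)=k(Q)$ (Section~\ref{open_sec}).

It remains to see that $k$ is non-constant, although it cannot be computed. We continue $k$ analytically beyond $\cH$, to maps with an escaping critical value. The passage goes through a postcritically finite map built by David surgery. As the critical value is pushed into the node, the equality case of Koebe's theorem forces $\kappa$ to be unbounded (Section~\ref{centre_sec}).

\subsection{Questions and connections}
The use of geometric limits goes back to \cite{KT90}. Parabolic implosion plays the same role in the discontinuity theorems for straightening maps \cite{DH85,Ino09,IM21}. In \cite[\S1.4]{LMM25} the authors announce a construction of large geometric limits in $\fB(P)$, and suggest that it should lead to discontinuity. To our knowledge no proof has appeared. Our pinched matings are obtained from the combination and welding theorems of Mukherjee and Viswanathan \cite{MV25}, which rest on the David surgery of \cite{LMMN}.

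We do not decide whether exceptional pairs exist.

\begin{question}
Let $d\geq4$. Does $\Phi_{P,Q}$ fail to extend continuously for \emph{all} $P\neq Q$?
\end{question}

\section{Preliminaries}

From now on $d\geq4$ and $\eta(z)=1/z$.

\subsection{Matings}
Take a regular ideal $2e$-gon in $\D$ with a vertex at $1$, and pair each side with its complex conjugate. The resulting group uniformizes a sphere with $e+1$ punctures. Its \emph{Bowen--Series map} acts on the half-plane behind each side by the corresponding side-pairing. On the circle this map is conjugate to $z^{2e-1}$, and the vertices correspond to the angles $j/2e$.

\begin{theorem}[{\cite[Theorems 3.1 and 4.4]{MV25}}]\label{david}
Let $f$ be a subhyperbolic rational map with connected Julia set. Let $U_1,\dots,U_l$ be invariant Fatou components of degrees $2e_i-1\geq3$, each with a marked fixed point on its ideal boundary. There are a David homeomorphism $H$ of $\Ch$ and a partially defined meromorphic map $S$ as follows.
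\begin{enumerate}[leftmargin=8mm]
\item Outside $\bigcup H(U_i)$ we have $S=HfH^{-1}$. The map $H$ is conformal on the Fatou components that never map to any $U_i$.
\item On $H(U_i)$, the map $S$ is conformally conjugate to the Bowen--Series map of the $2e_i$-gon. The conjugacy extends continuously to $\overline\D$ and takes $1$ to the marked point.
\item Let $\cD$ be the interior of the domain of $S$. Gluing two copies of $\cD$ along the boundary by $S$, and filling in punctures, gives a compact Riemann surface. It carries an involution $\eta$ exchanging the copies, and a meromorphic function $R$ mapping one copy $\fD$ conformally onto $\cD$, with $S=R\circ\eta\circ(R|_\fD)^{-1}$.
\end{enumerate}
\end{theorem}

Let $\cV$ be the variety of rational maps $R$ of degree $2d$ with marked simple critical points $c_j$, $j\in\mathbb Z/2d$, such that
$$c_0=1,\qquad c_d=-1,\qquad c_{-j}=\eta(c_j).$$
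We work modulo post-composition with M\"obius maps and pre-composition with those fixing $\pm1$. We normalize by fixing $c_1$ and three of the values $v_j=R(c_j)$. Counting equations, every component of $\cV$ has dimension at least
$$(4d-2)+(d-2)-2d=3d-4.$$

The component $\cH$ is a connected manifold of dimension $2d-2$. An element $P$ is determined by the conformal dynamics on $\Int K(P)$, marked by the landing point of the external ray of angle $0$ \cite{Mil12}. We use the following facts from \cite{MM25,LMM25}.

\begin{enumerate}[label=(M\arabic*),leftmargin=11mm]
\item Each pair $(P,\Gamma)$ has a unique conformal mating. It is conformally conjugate to $P$ on its non-escaping set, and to the Bowen--Series map of $\Gamma$ on its escaping set, with the marked point glued to the vertex $1$. It has the form in Theorem~\ref{david}(3) for some $R_{P,\Gamma}\in\cV$.
\item Deforming this mating by an invariant Beltrami coefficient on the escaping set yields $R_{P,\Gamma'}$, where $\Gamma'$ is the deformed group.
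\end{enumerate}

The correspondence of $R$ is given by $R(x)=R(\eta(y))$, $x\neq\eta(y)$. It determines $R\in\cV$ up to finitely many choices. All limits that we exhibit lie in $\cV$. So we may regard $\fB(P)$ as $\{R_{P,\Gamma}\}_\Gamma\subset\cV$, with $\Phi_{P,Q}(R_{P,\Gamma})=R_{Q,\Gamma}$.

\subsection{Parabolic germs}
A germ $g$ fixing $p$ is \emph{simple parabolic} if $g'(p)=1$ and $g''(p)\neq0$. Its attracting and repelling Fatou coordinates $\zeta^a,\zeta^r$ conjugate it to $\zeta\mapsto\zeta+1$. Both are defined on sectors containing the two vertical directions. Both depend holomorphically on parameters while $p$ stays simple parabolic.

\begin{theorem}[Douady, Lavaurs, Shishikura; see \cite{Dou94,Shi00}]\label{gate}
There is a constant $c_g$ such that, for all large $b$, the following holds for the petals $\mathcal P^a=\{\re\zeta^a>b\}$ and $\mathcal P^r=\{\re\zeta^r<-b\}$. Let $\sigma\in\C$. Suppose that $g_n\to g$, and that $g_n$ has a fixed point near $p$ with multiplier $\exp(2\pi i/(n+\sigma+c_g))$.

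Then there are domains $G_n$, whose closures converge to $\overline{\mathcal P^a\cup\mathcal P^r}$, and conformal maps $\zeta_n$ of $G_n$ onto vertical strips, such that $\zeta_n\circ g_n=\zeta_n+1$. Moreover $\zeta_n\to\zeta^a$ on $\mathcal P^a$, and $\zeta_n-n-\sigma\to\zeta^r$ on $\mathcal P^r$.
\end{theorem}

Hence the iterates $g_n^{n+j}$, $j\in\mathbb Z$, converge to branches of a map $L$ with $\zeta^r\circ L=\zeta^a-\sigma \pmod{\mathbb Z}$.

\section{Polygonal maps}

\subsection{Definition and stability}
For $R\in\cV$, let $\iota_j$ be the local deck involution of $R$ at $c_j$. The germ $\delta_j=\iota_j\eta\iota_{-j}\eta$ at $c_j$ is tangent to the identity.

\begin{definition}
We call $R\in\cV$ \emph{polygonal} if there is a Jordan domain $\fD$ with the following properties. Write $\cD=R(\fD)$, $T=\Ch\setminus\cD$ and $S=R\circ\eta\circ(R|_\fD)^{-1}$.
\begin{enumerate}[leftmargin=8mm]
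\item The exterior of $\fD$ is $\eta(\fD)$, and $R$ is injective on $\fD$. The critical points on $\partial\fD$ are $c_0,\dots,c_{2d-1}$, in positive cyclic order.
\item Either $R$ is injective on $\partial\fD$ (the \emph{unpinched} case), or it is injective except that $R(a)=R(\eta(a))=:p$ for one point $a$ between $c_1$ and $c_2$ (the \emph{pinched} case). In the second case the two germs of $S$ at $p$ are mutually inverse, say $g^{\pm1}$.
\item The germs $\delta_j$ and $g$ are simple parabolic. Away from $c_j,a,\eta(a)$ the curve $\partial\fD$ is smooth. At each of these points it is $C^1$-asymptotic, in Fatou coordinates, to an upward and a downward vertical ray. The ends of $T$ are asymptotic to half-strips of positive width.
\end{enumerate}
\end{definition}

We apply the same adjectives to $S$, and identify $S$ with $R$. The set $T$ is the \emph{hole}. The points $v_j$ and $p$ are its \emph{cusps}, and the arcs between them are its \emph{sides}. The map $S:S^{-1}(\cD)\to\cD$ is proper of degree $m$. The $2d-2$ unmarked critical points of $R$ give the \emph{free} critical points of $S$. The \emph{escaping set} consists of the points whose orbits reach a point of $T$ other than a cusp.

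In the pinched case $T=T_1\cup T_2$, where $T_1$ is the quadrilateral with vertices $v_0,v_{\pm1},p$. Gluing the sides by $S$ gives punctured spheres $Y_1,Y_2$. Let $\xi$ be the coordinate on $Y_1$ that sends $v_0,v_{\pm1},p$ to $0,1,\infty$. Let $y$ be the coordinate on $Y_2$ that sends $p,v_{\pm2},v_d$ to $0,1,\infty$. The remaining $d-3$ punctures of $Y_2$ are its \emph{moduli}.

Of the two germs at $p$, let $g$ be the one for which $T_1$ lies at the lower end in Fatou coordinates. Then $S=g$ on the repelling petal of $g$. The functions $u=e^{2\pi i\zeta^a}$ and $\omega=e^{2\pi i\zeta^r}$ descend to local coordinates at $p$ on $Y_2$ and $Y_1$, respectively. Choose the additive constants in $\zeta^a,\zeta^r$ so that
\begin{equation}\label{centre}
u=y+O(y^2),\qquad \omega=\xi-\kappa+O(1/\xi).
\end{equation}
We call $\kappa=\kappa(S)$ the \emph{center} of $S$.

Below, holomorphic functions on a singular variety are understood on its normalization.

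\begin{lem}\label{stable}
Let $R_0$ be pinched. Every $R\in\cV$ near $R_0$ for which $p$ remains parabolic is pinched. The hole, the moduli of $Y_2$ and the center depend holomorphically on $R$. If the moduli equal those of $R_0$, the sides can be chosen so that the two holes are related by an equivariant conformal map close to the identity.
\end{lem}

\begin{proof}
Consider the half of $\partial\fD$ from $c_0$ to $c_d$. Keep its ends at the points $c_j$ and $a$ fixed in Fatou coordinates, and extend this to a holomorphic motion of that half. Move the other half by $\eta$. Since the half-strips have positive width, the image of the new curve has no double point except $p$. By the argument principle, $R$ stays injective inside the curve.

The motion of $\partial T$ commutes with $S$, and extends over $T$ by the $\lambda$-lemma. Hence the $Y_i$ form holomorphic families, and $\xi,y,\omega$ depend holomorphically on $R$. If the moduli agree, the isomorphisms $Y_i(R_0)\to Y_i(R)$ are close to the identity, and we use them to transport the sides.
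\end{proof}

Call a map between two holes \emph{adapted} if it preserves labels, commutes with the side-pairings, is a diffeomorphism off the cusps, and is bi-Lipschitz in Fatou coordinates at the ends. Adapted maps exist between any two holes of the same kind: take them to be products on the half-strips. An equivariant, label-preserving conformal map is adapted, since it is asymptotic to a translation at each end.

\begin{lem}\label{extend}
An adapted map $T\to T'$ extends to a quasiconformal homeomorphism of $\Ch$. Given $o\in\cD$ and $o'\in\cD'$, the extension can be chosen conformal near $o$ and sending $o$ to $o'$.
\end{lem}

\begin{proof}
The curves $\partial\fD$ and $\partial\fD'$ are $C^1$, and the induced map between them is bi-Lipschitz. Extend it quasiconformally to $\fD$, adjust it on a compact subset, and project by $R$ and $R'$.
\end{proof}

\subsection{Three models}
For $\beta>1$ define a real rational map $f_\beta$ of degree $m$ by $f_\beta(0)=0$ and
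$$f_\beta'(z)=C_\beta\,\frac{z^{m-3}(z-1)^2(c-z)}{(\beta-z)^2},\qquad c=\beta+\Big(\frac{m-3}{\beta}+\frac{2}{\beta-1}\Big)^{-1}.$$
The choice of $c$ kills the residue at $\beta$, and $C_\beta>0$ is chosen so that $f_\beta(1)=1$. The points $0,1,\infty$ are fixed, with local degrees $m-2,3,m-1$. The map increases on $(-\infty,\beta)$, and has its maximum on $(\beta,\infty)$ at $c$.

As $\beta\to\infty$, rescaling by $\beta$ shows that $f_\beta(c)\to-\infty$. As $\beta\to1$, rescaling about $1$ by $\beta-1$ shows that $f_\beta(c)\to1$ from below. In the latter limit $0\le f_\beta'(z)\leq C(1-z)$ on $[0,1]$, uniformly in $\beta$. So on some interval of parameters, $f_\beta(c)$ moves within $(0,1)$ from points where $f_\beta(x)>x$ to points where $f_\beta(x)<x$.

Fix $\beta$ such that $p:=f_\beta(c)\in(0,1)$ is a fixed point. Also let $f_\infty$ be the polynomial fixing $0$ and $1$ whose derivative is proportional to $z^{m-3}(z-1)^2$.

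Both maps are postcritically finite. Hence all their fixed points in $(0,1)$ are repelling, and there is exactly one, which we call $p$. Let $U_1\ni1$ and $U_2\ni0$ be the immediate basins, with internal angles measured from the positive real direction. Let $v_0$ be the landing point of the ray $0$ in $U_1$.

\begin{lem}\label{rays}
\begin{enumerate}[leftmargin=8mm]
\item For both maps, the rays $j/4$ in $U_1$ and $j/(2d-2)$ in $U_2$ land at distinct points, except that two of the real rays land at $p$.
\item For $f_\infty$, exactly one fixed external ray lands at $v_0$.
\item For $f_\beta$, the ray $1/6$ in $U_1$ lands at $c$. There is a fixed ray $\ell$ from $\infty$ to $p$ whose two lifts ending at $c$ begin at $\infty$ and at $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
All critical values are real. So the preimage of the extended real line cuts the sphere into \emph{faces}, whose closures map homeomorphically onto closed half-planes. In particular each face has exactly one pole on its boundary.

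In the upper half-plane there are $m-2$ faces at $0$. There are three faces $F_1,F_2,F_3$ at $1$, in counterclockwise order. The face $F_3$ lies above $(0,1)$. It is the only face touching both $0$ and $1$, since another one would separate $F_3$ from the poles.

(1) A non-real ray in our list is mapped to its complex conjugate. It cannot land on the real line, because the real fixed points other than $0,1,\infty$ have positive multipliers. So it lands inside the face that contains it. The ray $1/4$ of $U_1$ lies in $F_2$. For $0<j<d-1$, the ray $j/(2d-2)$ of $U_2$ lies in the $2j$-th face at $0$. These faces are distinct, and the claim for the real rays is clear.

(2) Only $F_1$ and its mirror image touch $v_0$. The only fixed external ray in their closures is the real one.

(3) The boundary of $F_1$ contains $[1,c]$, and hence the pole $\beta$. It is completed by an arc from $c$ to $1$ that maps onto $[p,1]$. This arc is the ray $1/6$. So $F_2$ borders $(c,\infty)$, and the pole of every upper face except $F_1$ is $\infty$.

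The face $F_3$ is the second sector at $\infty$, and maps onto the upper half-plane. It therefore contains a fixed ray $\ell$. The inverse branch onto $F_3$ attracts the upper half-plane to $p$, so $\ell$ lands at $p$. The lifts of $\ell$ ending at $c$ lie in $F_1$ and in the mirror image of $F_2$.
\end{proof}

Apply Theorem~\ref{david} to $z^m$ and the basin of $0$. Apply it also to $f_\infty$ and $f_\beta$, with the basins $U_1,U_2$ marked by the angle $0$. Call the results $S_{\rm un}$, $S_\infty$ and $S_\beta$, and put $o=H(\infty)$. We keep the names $p,c,\beta,v_0,\ell$ for the images under $H$.

\begin{prop}\label{models}
The map $S_{\rm un}$ is unpinched, while $S_\infty$ and $S_\beta$ are pinched. For each of them, almost every point escapes or converges to $o$.
\end{prop}

\begin{proof}
By Lemma~\ref{rays}(1), the hole is one Jordan polygon, or two meeting only at $p$. So $\cD$ is a disk and the glued surface is a sphere. Counting preimages of $o$ gives $\deg R=2d$. Near a vertex $v_j$ the two copies of $\cD$ together cover each point twice. Near each of the two accesses to $p$ they cover each point once. This gives conditions (1) and (2). The last assertion holds because David maps preserve null sets.

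For (3), consider $g$. It preserves arbitrarily small horodisks in $H(U_1)$ and $H(U_2)$, in which forward and backward orbits tend to $p$. By the snail lemma, $g'(p)=1$.

Each horodisk projects to a neighborhood of an end of an \'Ecalle cylinder. Suppose that $g$ had more than one attracting petal. Then some third end would give an open $g$-invariant set near $p$ disjoint from both horodisks. On this set $S$ equals $g$ or $g^{-1}$, so its orbits would tend to $p$ without escaping. This contradicts the last assertion. The same argument applies to $\delta_j$, which is a lift of $S^2$.

Finally, the sides are geodesics. So they are radial in the cusp coordinates, and asymptotically vertical in the Fatou coordinates.
\end{proof}

\section{Rigidity and change of polynomial}

\subsection{A pullback argument}
Let $S,S'$ be polygonal, with superattracting fixed points $o,o'$. We say that a homeomorphism $\varphi$ of $\Ch$ \emph{lifts} if there is a homeomorphism $\psi$ with $R'\psi=\varphi R$ and $\psi(\fD)=\fD'$.

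\begin{lem}\label{pull}
Suppose that the free critical values lie in $\{o,p\}$ and $\{o',p'\}$, and that $o,o'$ are the only critical preimages of themselves. Suppose that almost every point escapes or converges to $o$ under $S$. Let $\varphi_0$ be a map as in Lemma~\ref{extend} that lifts.

Then there is a quasiconformal conjugacy from $S$ to $S'$ that equals $\varphi_0$ on $T$ and is conformal almost everywhere off the escaping set. If $\varphi_0$ is conformal on $\Int T$, then $S=S'$.
\end{lem}

\begin{proof}
Put $\varphi_1=\varphi_0$ on $T$, and $\varphi_1=R'\eta\psi\eta(R|_\fD)^{-1}$ on $\cD$. The two formulas agree on $\partial T$ by equivariance. We have $S'\varphi_1=\varphi_0S$ and $\varphi_1(o)=o'$, and $\varphi_1$ has the same dilatation bound as $\varphi_0$.

Since $\cD$ is a disk, $\varphi_1$ is isotopic to $\varphi_0$ relative to $T\cup\{o\}$. This set contains all critical values, so $\varphi_1$ lifts too.

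Iterating gives uniformly quasiconformal maps $\varphi_n$. They are eventually independent of $n$ on compact subsets of the escaping set, and eventually conformal on compact subsets of the basin of $o$. Any limit is the required conjugacy.
\end{proof}

We say that $S$ is of \emph{power type} if it has a fixed point $o$ of local degree $m$.

\begin{lem}\label{power}
A polygonal map of power type is conjugate to $S_{\rm un}$ or $S_\infty$ by a quasiconformal map that is conformal almost everywhere off the escaping set. Two maps of power type with equivariantly conformally isomorphic holes are equal.
\end{lem}

\begin{proof}
By Lemma~\ref{pull} and Proposition~\ref{models}, it suffices to show that $\varphi_0$ always lifts. In the pinched case $p$ is not a critical value, and we first thicken $T$ at $p$. So assume that $T$ is a closed Jordan domain.

The set $R^{-1}(\cD)$ consists of $\fD$ and one other disk, which covers $\cD$ cyclically. Hence $R^{-1}(T)$ is connected. It consists of $2d$ copies of $T$, touching at the $2d$ points $c_j$. Their incidence graph has equally many edges and vertices, and $\partial\fD$ gives a circuit using each edge once. So this graph is a cycle.

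We can therefore lift $\varphi_0$ to $\fD$ and to the copy of $T$ adjacent to each side of $\fD$. The lift extends over the remaining disk, because that disk is a cyclic cover of $\cD$ branched at $o$.
\end{proof}

\subsection{Surgery in the basin}\label{surgery}
Call a polygonal map \emph{attracting} if it has an attracting fixed point whose basin $A$ is simply connected and contains all free critical points. There are then $P\in\cH$ and a conformal conjugacy $\fX:\Int K(P)\to A$.

Given $Q\in\cH$, choose a quasiconformal map $h:K(P)\to K(Q)$ that preserves the markings and conjugates $P$ to $Q$ near the Julia set. Let $\widetilde S$ equal $\fX h^{-1}Qh\fX^{-1}$ on $A$, and $S$ elsewhere. It differs from $S$ only on a compact subset of $A$. Let $\widetilde R$ equal $R$ on $\overline\fD$, and $\widetilde SR\eta$ on $\eta(\fD)$.

Let $w$ be the normalized quasiconformal map that has the dilatation of $h\fX^{-1}$ on $A$ and is conformal elsewhere. The pullback of this dilatation by $\widetilde R$ is $\eta$-invariant. Straightening it by a normalized map $\widehat w$ gives
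\begin{equation}\label{surg}
R^Q=w\circ\widetilde R\circ\widehat w^{-1}\in\cV,\qquad \widehat w\circ\eta=\eta\circ\widehat w.
\end{equation}

This is the standard surgery of \cite{BF14}; compare \cite{LMM25} and \cite[\S7.2]{MV25}. The result $S^Q$ is polygonal, and $w$ maps the hole of $S$ conformally to that of $S^Q$. The map $S^Q$ does not depend on $h$. It depends holomorphically on $Q$, since locally $h$ can be chosen to do so.

Taking $Q=z^m$ and applying Lemmas~\ref{power} and~\ref{rays}(2), we see that exactly one fixed access in $A$ leads to $v_0$. We always require $\fX$ to send the marked point of $P$ to this access. This determines $P$, \emph{the polynomial of} $S$. We have $S^P=S$ and $(S^Q)^{Q'}=S^{Q'}$.

\begin{lem}\label{attr}
Let $S$ be attracting with polynomial $P$.
\begin{enumerate}[leftmargin=8mm]
\item Almost every point escapes or lies in $A$.
\item If $S$ is unpinched, then $R\in\fB(P)$ and $\Phi_{P,Q}(R)=R^Q$.
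\item The map $S$ is determined by $P$ and the conformal type of its hole with the side-pairings.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{power} to $S^{z^m}$. This gives (1) and (3). In the unpinched case it gives $R^{z^m}=R_{z^m,\Gamma}$ for some $\Gamma$, by (M2). The surgery turns a mating with $z^m$ into a mating with $Q$, so $R^Q=R_{Q,\Gamma}$ for every $Q$, by (M1).
\end{proof}

\section{The center depends on the polynomial}\label{centre_sec}

\begin{prop}\label{nonconst}
There is a pinched map $S_0$ of power type for which the holomorphic function $k(Q):=\kappa(S_0^Q)$ is non-constant on $\cH$.
\end{prop}

\begin{proof}
\textbf{Step 1: A curve through $S_\beta$.}
Let $\cW\subset\cV$ be the germ at $S_\beta$ defined by three conditions:
\begin{itemize}[leftmargin=8mm]
\item the point $p$ is parabolic;
\item the fixed point $o$ has local degree $m-1$;
\item the moduli of $Y_2$ are those of $S_\beta$.
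\end{itemize}
These are $1+(m-2)+(d-3)=3d-5$ equations, so each component of $\cW$ has positive dimension. A member of $\cW$ has one further free critical point $c$, whose critical value $v$ is near $p$.

Suppose that $v=p$. Lemmas~\ref{stable} and~\ref{extend} give a map $\varphi_0$ that is conformal on the hole of $S_\beta$. Relative to the critical values, it is isotopic to a map near the identity. Hence it lifts, and Lemma~\ref{pull} shows that our map is $S_\beta$.

So $\cW$ is a curve. Fix a branch $s\mapsto S_s$ of it. Then $v(s)-p(s)$ has an isolated zero at $s=0$. Let $x(s)\neq p(s)$ be any holomorphically moving point that stays sufficiently close to $p(s)$. By Rouch\'e's theorem, $v(s)=x(s)$ for some small $s\neq0$.
\medskip

\noindent\textbf{Step 2: Attracting maps on the branch.}
The ray $\ell$ persists as a holomorphically moving invariant arc $\ell_s$ from $o$ to $p$ in the basin of $o$. Indeed, a compact piece of it persists, and the rest is obtained by pulling back in a petal at $p$.

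Choose a small $s$ with $v(s)\in\ell_s$. By Lemma~\ref{rays}(3), the two lifts from $c$ of the subarc between $v$ and $o$ end at the two preimages of $o$. So the immediate basin of $o$ is completely invariant and contains $c$.

It follows that $S_s^{-1}(\cD)$ is connected. By the Riemann--Hurwitz formula it is a disk. Thus preimages of disks in $\cD$ are unions of disks, and the basin is simply connected. So $S_*:=S_s$ is attracting.

Put $S_0=S_*^{z^m}$. Let $Q$ vary, near the polynomial of $S_*$, in the curve of polynomials having a fixed point of local degree $m-1$. The maps $S_0^Q=S_*^Q$ are distinct and lie in $\cW$, so they fill an open piece of our branch. It now suffices to show that $\kappa$ is non-constant on the branch.
\medskip

\noindent\textbf{Step 3: An escaping critical value.}
Choose a small $s$ with $v(s)\in\Int T_1$, and write $S=S_s$. Let $E$ be the set of points that escape to $T_1$. Sending a point to its first iterate in $T_1$ defines a holomorphic map $\pi:E\to Y_1$. Since $S$ comes from the rational map $R$, the map $\pi$ is a branched covering. Its only critical value is $v$, and its critical points are simple.

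The coordinate $\omega$ identifies the space of $g$-orbits in the repelling petal with $\C^*$. So $\pi$ induces a map $\Psi$ from an open subset of $\C^*$ to $Y_1$. Near $\infty$, this map is the inverse of $\xi\mapsto\omega(\xi)$.

The map $\Psi$ is also a branched covering, with the same description of its critical points. To see this, follow the inverse branches over a disk in $Y_1\setminus\{v\}$ along a backward orbit in the petal. They form a normal family and tend to $p$ near one point. Hence they do so on the whole disk, and eventually enter the petal.

We claim that some simple arc $\alpha\subset Y_1$ from $\infty$ to $v$ lifts under $\Psi$ to an arc from $\infty$ to a critical point. Let $I$ be the side of $T_1$ at $v_0$ facing the internal angles $(0,1/4)$. For $S_\beta$, the preimage of $T_1$ adjacent to $I$ has a vertex at the angle $1/6$. By Lemma~\ref{rays}(3), this vertex is $c$.

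Let $\alpha$ run in $T_1$ from $p$ to $I$, and then from the paired point of $S(I)$ to $v$. If the first piece stays close to $\partial T_1$, the two pieces can be taken disjoint. The lift of $\alpha$ under $\pi$ starts in $T_1$, crosses $I$ and ends at $c$. Pulling it back by the branch of $S^{-1}$ that continues $g^{-1}$ proves the claim. We may take $\alpha$ smooth, and radial near $\xi=\infty$.
\medskip

\noindent\textbf{Step 4: Pushing the critical value into the node.}
For $N>2$, choose a diffeomorphism of $Y_1$ that fixes the punctures, is conformal near them, and carries $\alpha$ to $[N,\infty)$. Pull its Beltrami coefficient back by $\pi$, and extend it by zero to obtain $\mu$.

Deforming $S$ by $\tau\mu$ gives pinched maps that depend holomorphically on $\tau$ in a disk containing $1$. For small $\tau$ they lie on our branch. If $\kappa$ were constant on the branch, the center $\kappa_N$ at $\tau=1$ would therefore be independent of $N$.

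Consider the deformed covering at $\tau=1$. Its inverse branch at $\infty$ extends univalently to $\Ch\setminus[0,N]$ and omits $0$. Rescaling by $N$ gives univalent functions
$$F_N(x)=x-\kappa_N/N+O(1/x)\qquad\text{on }\Ch\setminus[0,1]$$
that omit $0$. Suppose that $\kappa_N$ is bounded. Then a subsequence converges to a univalent function $F(x)=x+O(1/x)$ that omits $0$.

Substituting $x=\frac12+\frac14(z+1/z)$ gives
$$4F=z+2+O(1/z)\qquad\text{for }|z|>1.$$
A univalent function $z+b_0+O(1/z)$ omitting $0$ has $|b_0|\leq2$, and equality determines the function. Hence $F(x)=x$.

On the other hand, $[N,\infty)$ lifts to an arc ending at a simple critical point. So $F_N(1+z^2)$ extends from $\re z>0$ to a univalent function on $|z|<1/2$ that omits $0$ and $\infty$. These functions converge to $1+z^2$, which is neither univalent nor constant. This contradiction shows that $\kappa_N$ is unbounded.
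\end{proof}

\section{Opening the node}\label{open_sec}

Fix $P\in\cH$. From now on $S=S_0^P$, with rational map $R$ and basin $A$.

\subsection{Sequences with a prescribed phase}

\begin{lem}\label{bif}
There is a holomorphic disk through $R$ in $\cV$ along which $p$ does not remain parabolic, and with the following property. Any of its members near $R$ that is polygonal, with hole close to $T$ outside a small neighborhood of $p$, is attracting with polynomial $P$. The conjugacies $\fX$ of these members converge to that of $S$ as the parameter tends to $R$.
\end{lem}

\begin{proof}
Choose Jordan domains $V\Subset V'=S^{-1}(V)$ in $A$, with $V$ containing the free critical values. For $R'\in\cV$ near $R$, the corresponding branch $S':V'_{R'}\to V$ is defined, and the annulus $V'_{R'}\setminus V$ moves holomorphically.

Use this motion to glue $S'$ to the restriction of $P$ to the complement of $\fX^{-1}(V')$, and straighten. This gives a polynomial $\chi(R')\in\cH$ and a conformal conjugacy to $S'$ on $V'_{R'}$. Both depend holomorphically on $R'$, and $\chi(R)=P$.

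If $R'$ is polygonal as in the statement, the conjugacy extends by lifting to the whole basin. The invariant access to $v_0$ avoids $p$, and persists just as $\ell$ did. So $R'$ has polynomial $\chi(R')$.

The fiber $\chi^{-1}(P)$ has dimension at least $(3d-4)-(2d-2)=d-2$ at $R$. Suppose that $p$ stayed parabolic on it. Fixing the $d-3$ moduli of $Y_2$ would then leave a set of positive dimension. This contradicts Lemmas~\ref{stable} and~\ref{attr}(3).
\end{proof}

For $M>0$ and $\im\sigma>2M$, let $T^\sigma$ be $T$ with its cusps removed and its two ends at $p$ truncated. We remove $\{\im\zeta^a\geq\im\sigma-M\}$ from the end of $T_2$, and $\{\im\zeta^r\leq M-\im\sigma\}$ from the end of $T_1$.

\begin{prop}\label{seq}
There is $M>0$ such that for every $\sigma$ with $\im\sigma>2M$ there are unpinched maps $R_n\to R$ in $\fB(P)$ with the following properties.
\begin{enumerate}[leftmargin=8mm]
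\item The perturbations $g_n$ of $g$ satisfy the hypothesis of Theorem~\ref{gate} for $\sigma$.
\item Each compact subset of $T^\sigma$ has a neighborhood that escapes under $S_n$ for all large $n$.
\item The conjugacies $\fX_n$ converge to $\fX$.
\end{enumerate}
\end{prop}

\begin{proof}
On a double cover of the disk in Lemma~\ref{bif}, the multiplier of one of the fixed points near $p$ is a non-constant holomorphic function. So it takes all values near $1$. This gives $R_n\to R$ satisfying (1). We now construct their holes.

Near $p$, the boundary $\partial T$ consists of an arc $C$ through $p$ and its image $g(C)$. Take the petals of Theorem~\ref{gate} disjoint from $T$.

Bend the upper end of $C$ to the right, keeping $\im\zeta^a$ strictly increasing, until it enters $\mathcal P^a$. Stop it there, at some height $M'$. Bend the lower end to the left, keeping $\im\zeta^r$ strictly monotone, and stop it in $\mathcal P^r$ at height $-M'$. Put $M=M'+1$.

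For large $n$ both stopping points lie in $G_n$. In the coordinate $\zeta_n$ their heights tend to $M'$ and $\im\sigma-M'$, and the second is larger. Join them in $G_n$ by a straight segment and round off the corners. Call the resulting arc $C_n$.

The arcs $C_n$ and $g_n(C_n)$ are disjoint. In $G_n$ this holds because $\im\zeta_n$ is strictly monotone along $C_n$. Outside $G_n$ it holds by compactness.

Replace $C$ by $C_n$, and move the remaining sides as in Lemma~\ref{stable}. Lifting $C_n$ near $a$ and applying $\eta$ gives an $\eta$-invariant Jordan curve through the points $c_j$, on which $R_n$ is injective. By the argument principle, $R_n$ is polygonal and unpinched. Lemmas~\ref{bif} and~\ref{attr}(2) give $R_n\in\fB(P)$, and also (3).

Near $p$ the new hole is the strip between $C_n$ and $g_n(C_n)$. On one side of it $S_n=g_n$, and on the other side $S_n=g_n^{-1}$. In both cases $S_n$ moves points toward the strip. The strip crosses every level of $\im\zeta_n$ between $M$ and $\im\sigma-M$, and the bent ends cross the adjoining levels. So the points of $T^\sigma$ near $p$, together with their neighborhoods, fall into it. Away from $p$, assertion (2) follows by continuity.
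\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $k$ be as in Proposition~\ref{nonconst}, and fix $Q\in\cH$. Assume that $\Phi_{P,Q}$ has only finitely many limit values at $R$. We show that $\kappa(S)=\kappa(S^Q)$, that is, $k(P)=k(Q)$. Objects attached to $S^Q$ are marked by primes.
\medskip

\noindent\textbf{Step 1: Limits of the surgeries.}
Fix $\sigma$, put $t=e^{2\pi i\sigma}$, and take $R_n$ from Proposition~\ref{seq}. Perform the surgery \eqref{surg} on all the $R_n$ with one fixed map $h$. Then
$$\Phi_{P,Q}(R_n)=w_n\widetilde R_n\widehat w_n^{-1},$$
where $\widetilde R_n\to\widetilde R$ and the maps $w_n,\widehat w_n$ are uniformly quasiconformal. Pass to limits $w_t,\widehat w_t$. Then $w_t\widetilde R\widehat w_t^{-1}\in\cV$ is a limit value of $\Phi_{P,Q}$ at $R$.

By Proposition~\ref{seq}(3), the map $w_t\fX h^{-1}$ is conformal. By Proposition~\ref{seq}(2), $w_t$ is conformal near $T^\sigma$. Off a compact subset of $A$, it conjugates $S$ to a holomorphic map. So it is also conformal on all iterated preimages of $\Int T^\sigma$.

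Let $t\to0$ along a sequence on which the limit value is constant. Any limit of the $w_t$ is conformal on the escaping set of $S$, and has the dilatation of $h\fX^{-1}$ on $A$. By Lemma~\ref{attr}(1), it is the map $w$ of \eqref{surg}. Hence $w_t\to w$, and the constant limit value is $R^Q$.
\medskip

\noindent\textbf{Step 2: The gluing relation.}
The map $w_t$ conjugates $g$ to $g'$. So it induces homeomorphisms $a_t$ and $b_t$ of the attracting and repelling cylinders, which we write in the coordinates $u$ and $\omega$.

The limit $L$ of the iterates $g_n^{n+j}$ acts on the cylinders by $u=t\omega$. The map $w_tLw_t^{-1}$ is the limit of the holomorphic maps $w_ng_n^{n+j}w_n^{-1}$. It therefore induces a conformal isomorphism between the cylinders of $g'$, which has the form $u'=t'\omega'$. Thus
\begin{equation}\label{glue}
a_t(t\omega)=t'\,b_t(\omega).
\end{equation}

The conformal map $w:T\to T'$ identifies $Y_i'$ with $Y_i$. For small $t$, the map $w_t$ is close to $w$, and it conjugates the side-pairings of $S$ to those of $S^Q$. So it induces homeomorphisms $W_i$ of $Y_i$ that fix the punctures. On compact sets they tend to the identity. At each end they are given by the induced maps of \'Ecalle cylinders.

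In particular, $u'\circ W_2=a_t\circ u$ and $\omega'\circ W_1=b_t\circ\omega$ near $p$. So \eqref{glue} becomes
\begin{equation}\label{glue2}
u'(W_2(y))=t'\,\omega'(W_1(\xi))\qquad\text{whenever } u(y)=t\,\omega(\xi),
\end{equation}
for $|\xi|$ large and $|y|$ small.
\medskip

\noindent\textbf{Step 3: Comparison to first order.}
By Step 1 and \eqref{centre}, $W_2$ is univalent on $\{|y|>C|t|\}$, with $C$ independent of $t$. It fixes $\infty$. By the area theorem,
$$W_2(y)=\lambda\big(y+O(t^2/y)\big)+\nu\qquad\text{for }|y|>2C|t|.$$
Since $d\geq4$, the map $W_2$ also fixes at least two finite non-zero punctures. Hence $\lambda=1+O(t^2)$ and $\nu=O(t^2)$. Along a subsequence,
$$W_2(tx)/t\longrightarrow G(x)=x+O(1/x)\qquad\text{for }|x|>C.$$

Fix $\xi$ with $|\xi|$ large, divide \eqref{glue2} by $t$, and let $t\to0$. By \eqref{centre}, $y/t\to\omega(\xi)$, so the left side tends to $G(\omega(\xi))$. Also $W_1(\xi)\to\xi$. Hence $t'/t$ has a limit $\rho$, and
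$$G(\omega(\xi))=\rho\,\omega'(\xi).$$
Expanding at $\xi=\infty$ gives
$$\xi-\kappa(S)+O(1/\xi)=\rho\big(\xi-\kappa(S^Q)\big)+O(1/\xi).$$
So $\rho=1$ and $\kappa(S)=\kappa(S^Q)$.

Therefore, if $k(P)\neq k(Q)$, then $\Phi_{P,Q}$ has infinitely many limit values at $R\in\overline{\fB(P)}$. Since $\Phi_{P,Q}$ is continuous on $\fB(P)$, the point $R$ lies in $\partial\fB(P)$. \qed

\begin{thebibliography}{LMMN25}

\bibitem[Ber70]{Ber70} L.~Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups. I}, Ann. of Math. (2) 91 (1970), 570--600.

\bibitem[BF14]{BF14} B.~Branner and N.~Fagella, \emph{Quasiconformal surgery in holomorphic dynamics}, Cambridge University Press, 2014.

\bibitem[Dou94]{Dou94} A.~Douady, \emph{Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. 49, Amer. Math. Soc., 1994, 91--138.

\bibitem[DH85]{DH85} A.~Douady and J.~H.~Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 287--343.

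\bibitem[Ino09]{Ino09} H.~Inou, \emph{Combinatorics and topology of straightening maps II: discontinuity}, arXiv:0903.4289.

\bibitem[IM21]{IM21} H.~Inou and S.~Mukherjee, \emph{Discontinuity of straightening in anti-holomorphic dynamics: I}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[KT90]{KT90} S.~Kerckhoff and W.~Thurston, \emph{Non-continuity of the action of the modular group at Bers' boundary of Teichm\"uller space}, Invent. Math. 100 (1990), 25--47.

\bibitem[LMM25]{LMM25} Y.~Luo, M.~Mj and S.~Mukherjee, \emph{Teichm\"uller spaces, polynomial loci, and degeneration in spaces of algebraic correspondences}, arXiv:2504.13107.

\bibitem[LMMN25]{LMMN} M.~Lyubich, S.~Merenkov, S.~Mukherjee and D.~Ntalampekos, \emph{David extension of circle homeomorphisms, welding, mating, and removability}, Mem. Amer. Math. Soc., 2025.

\bibitem[Mil12]{Mil12} J.~Milnor, \emph{Hyperbolic components}, with an appendix by A.~Poirier, Contemp. Math. 573, Amer. Math. Soc., 2012, 183--232.

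\bibitem[MM25]{MM25} M.~Mj and S.~Mukherjee, \emph{Matings, holomorphic correspondences, and a Bers slice}, J. \'Ec. polytech. Math. 12 (2025).

\bibitem[MV25]{MV25} S.~Mukherjee and S.~Viswanathan, \emph{Correspondences on hyperelliptic surfaces, combination theorems, and Hurwitz spaces}, arXiv:2508.18711.

\bibitem[Shi00]{Shi00} M.~Shishikura, \emph{Bifurcation of parabolic fixed points}, in: The Mandelbrot set, theme and variations, London Math. Soc. Lecture Note Ser. 274, Cambridge University Press, 2000, 325--363.

\end{thebibliography}

\end{document}
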